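\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CM}{\overline{\mathcal{M}}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CR}{\bar{\partial}}
\newcommand{\del}{\partial}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cz}{\operatorname{cz}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A sharp criterion for super-rigidity in local symplectic field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
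\begin{document}

\begin{abstract}
We decide whether a punctured holomorphic curve in a four-dimensional symplectic cobordism is super-rigid for every, for a dense set of, or for some almost complex structure. The answer depends only on its index, its topology and the rotation numbers of its orbits. For super-rigid curves we obtain obstruction bundles over the compactified moduli spaces of covers of every genus and index.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
In this paper we determine how far the main theorem of Fabert's local symplectic field theory \cite{F2} extends. That theorem concerns a rigid immersed curve $v$ with elliptic asymptotic orbits in a four-dimensional cobordism. It asserts that the rational covers of $v$ of index zero deform infinitesimally only as covers, and that their cokernels form an obstruction bundle over the compactified moduli space. We drop the restrictions on the orbits, on the genus and on the index.

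Let $(X,\omega)$ be a completed four-dimensional symplectic cobordism between contact manifolds whose closed Reeb orbits, including all iterates, are nondegenerate. Let $J$ be compatible with $\omega$ and cylindrical at infinity. Let $v:S=\bar S\setminus P\to X$ be a connected, simple, asymptotically cylindrical $J$-holomorphic curve with $P\neq\emptyset$. We call $v$ \emph{super-rigid} if it is immersed and the normal Cauchy-Riemann operator of every branched cover $u=v\circ\varphi$ is injective. Equivalently, every infinitesimal deformation of every cover is tangent to the space of covers of $v$. This requires $\ind v\leq 0$.

For an elliptic puncture $p$ let $\theta_p\in(0,1)$ be the rotation number modulo one of its orbit, with time reversed if $p$ is negative. Put $\chi=\chi(S)$ and
$$\delta=\frac12\Bigl(\ind v-\chi+\sum_{p\text{ elliptic}}(2\theta_p-1)\Bigr),\qquad m=\ind v+\#\{p\text{ elliptic}:\theta_p>\tfrac12\}.$$
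Let $\JJ_v$ be the space of compatible almost complex structures which agree with $J$ along $v$ and outside a compact set, with the Whitney $C^\infty$-topology.

\begin{main}\label{A}
Assume that $v$ is immersed and $\ind v\leq0$. Then $v$ is super-rigid
\begin{itemize}
\item[(a)] for every $J'\in\JJ_v$ if and only if $\delta<0$, or $\delta=0$ and $v$ has an elliptic puncture;
\item[(b)] for a dense set of $J'\in\JJ_v$ if and only if $\delta\leq0$, and this set is then open;
\item[(c)] for some $J'\in\JJ_v$ if and only if $\delta\leq0$ or $m\leq0$.
\end{itemize}
If the condition in \textup{(c)} holds, then $v$ is super-rigid on an open set with members arbitrarily $C^0$-close to $J$. If it fails, there is one unbranched cover whose normal operator has a kernel for every $J'\in\JJ_v$.
\end{main}

For example, a rigid rational curve with elliptic orbits has $\delta=\sum\theta_p-1$. It is therefore super-rigid for every $J'$ exactly when $\sum\theta_p\leq1$. A rigid curve of any genus, with any number of hyperbolic orbits, can be made super-rigid as soon as all its elliptic punctures have $\theta_p<\frac12$.

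Let $\CM=\CM_{v,d,g}(\Gamma^+,\Gamma^-)$ be the compactified moduli space of connected covers $u=v\circ\varphi$ of degree $d$ and genus $g$ with prescribed multiplicities $\Gamma^\pm$ over the punctures. Let $Z$ be the number of branch points given by the Riemann-Hurwitz formula.

\begin{main}\label{B}
The cokernels of the normal operators form a topological vector orbibundle of rank $2Z-\ind u$ over $\CM$ in each of the following cases:
\begin{itemize}
\item[(i)] $v$ is super-rigid, and $d,g,\Gamma^\pm$ are arbitrary;
\item[(ii)] $v$ is immersed with elliptic orbits, $m\leq0$, $g=0$, and $J,d,\Gamma^\pm$ are arbitrary.
\end{itemize}
\end{main}

As an application we return to covers of index zero.

\begin{main}\label{C}
If $m\leq0$ or $\chi+2\delta<0$, then parts \textup{(a)} and \textup{(c)} of Theorem \ref{A} remain true when injectivity is required only for covers of index zero. Moreover, there is a rigid embedded rational curve with elliptic orbits such that, for every $J'\in\JJ_v$,
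\begin{itemize}
\item a cover of genus one and index zero has a nontrivial normal kernel;
\item the dimension of the cokernel jumps at the boundary of a moduli space of rational covers of index zero.
\end{itemize}
\end{main}

The last point shows that the assertion about the compactification in \cite{F2} needs an additional hypothesis, such as those of Theorem \ref{B}.

For closed curves of index zero, Wendl \cite{W2} proved that super-rigidity is generic in dimension at least six, and in dimension four for genus at most one; see also \cite{DW}. Special punctured cases appear in \cite{W1}, \cite{F2}, \cite{G} and, according to \cite{GW}, in unpublished work of Hutchings. The sufficiency in Theorem \ref{A}(a) and the injectivity behind Theorem \ref{B}(ii) are direct consequences of the count of zeros used in \cite{W1} and \cite{F2}. Our main contributions are the existence statement in (c) and the three converses. The existence proof extends the vanishing argument of Lee and Parker \cite{LP} for closed spin curves, and they also construct the obstruction bundle in that case. Twisted operators go back to Taubes \cite{T1}, see also \cite{W2}. The description of a multisection by symmetric functions is borrowed from \cite{T2} and \cite{DS}. When $\delta>0\geq m$, both super-rigidity and its failure occur on open subsets of $\JJ_v$. We do not determine the boundary between them.

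Section 1 contains the positive results. After preliminaries in 1.1 and 1.2, we prove super-rigidity in 1.3 and 1.4 and construct the bundles in 1.5. Section 2 produces covers with a kernel and completes the proof of Theorem \ref{A}. Section 3 proves Theorem \ref{C}.

\section{Obstruction bundles for covers of arbitrary genus}

\subsection{Normal operators and rotation numbers}
From now on $v$ is immersed. Near each $p\in P$, positive or negative, choose a holomorphic coordinate $s+it\in[0,\infty)\times\IR/\IZ$ with $s\to\infty$ at $p$, and put $z=e^{-2\pi(s+it)}$. In coordinates we write $\CR=\del_s+i\del_t$ and $\del=\del_s-i\del_t$.

Since $S$ is open, the normal bundle has a unitary trivialization which converges to trivializations of the contact planes along the orbits. The normal operator becomes $D=\CR+B$, with $B$ real-linear of order zero. On the end at $p$, the term $B$ converges exponentially, with all derivatives, to a loop $H_p(t)$ of symmetric matrices \cite{HWZ1}, \cite{S}. The asymptotic operator is $A_p=-i\del_t-H_p$.

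The solution of $\dot\Psi_p=iH_p\Psi_p$, $\Psi_p(0)=1$, is the linearized Reeb flow, run backwards at a negative puncture. It defines an element of the universal cover $\tilde G$ of $SL(2,\IR)$. Let $U_\alpha\in\tilde G$ be the path $e^{2\pi i\alpha t}$. The rotation number is a continuous conjugation invariant function on $\tilde G$ with value $\alpha$ on $U_\alpha$. An element with rotation number $\alpha\notin\frac12\IZ$ is conjugate to $U_\alpha$. A hyperbolic element has rotation number in $\frac12\IZ$, and this number and the absolute value of the trace determine its conjugacy class.

Let $\rho_p$ be the rotation number of $\Psi_p$. At an elliptic puncture it is irrational with fractional part $\theta_p$. The $k$-th iterate of $\Psi_p$ has Conley-Zehnder index $\cz(k\rho_p)$, where $\cz(x)=\lfloor x\rfloor+\lceil x\rceil$.

A \emph{cover} is a proper holomorphic map $\varphi:\Sigma\to S$ from a connected punctured surface. We write $d$ for its degree, $Z=d\chi-\chi(\Sigma)$ for the number of branch points, $k_q$ for the multiplicity at a puncture $q$, and $D_\varphi=\varphi^*D$. We call $\varphi$ \emph{unbranched} if $Z=0$, whatever the $k_q$ are. We use the following known facts.

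\begin{itemize}
\item[(F1)] A Cauchy-Riemann operator $W^{1,4}\to L^4$ on $\Sigma\times\IC^r$ with nondegenerate asymptotics is Fredholm. Its index is $r\chi(\Sigma)$ plus the sum of the Conley-Zehnder indices. Bounded solutions on an end decay exponentially \cite{W3}.
\item[(F2)] The full linearized operator of $u=v\circ\varphi$ has the same cokernel as $D_\varphi$. Modulo reparametrizations its kernel has dimension $2Z+\dim\ker D_\varphi$ (\cite{W1}, theorem 3). The space of covers has dimension $2Z$.
\item[(F3)] In rank one, the zeros of a nonzero solution are isolated and positive. On an end, a nonzero decaying solution is $e^{\lambda s}(e(t)+o(1))$, where $e$ is an eigenfunction of the asymptotic operator with eigenvalue $\lambda<0$. Eigenfunctions vanish nowhere. Their winding number is nondecreasing in $\lambda$ and takes each integer value twice, counted with multiplicity. For rotation number $\rho$, the largest winding number with $\lambda<0$ is $\lfloor\rho\rfloor$ and the smallest with $\lambda>0$ is $\lceil\rho\rceil$. See \cite{HWZ2}, \cite{S}, \cite{W3}.
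\item[(F4)] A rank one operator of nonnegative index on a punctured sphere is surjective if at most one puncture has even Conley-Zehnder index (\cite{W1}, proposition 2.2).
\end{itemize}

By (F1) we have $\ind v=\chi+\sum\cz(\rho_p)$, so that
$$\delta=\sum_p\rho_p,\qquad m=\chi+\sum_p\lceil2\rho_p\rceil.$$
Since $\cz(k\rho)\leq k\lceil2\rho\rceil$, we also get
\begin{equation}\label{index}
\ind D_\varphi=\ind u-2Z=d\chi-Z+\sum_q\cz(k_q\rho_{\varphi(q)})\leq dm-Z.
\end{equation}

A flat real vector bundle $V$ on $S$ with finite monodromy gives a twisted operator $D^V$ on $\IC\otimes_{\IR}V$. On the unbranched cover $\varphi$ which trivializes $V$ it becomes a sum of copies of $D_\varphi$. Hence $\ker D^V\neq0$ implies $\ker D_\varphi\neq0$. The index of $D^V$ is expressed by the functions
$$\Lambda_p(\alpha)=\lfloor\rho_p+\alpha\rfloor+\lceil\rho_p-\alpha\rceil,$$
familiar from Bott's iteration formula.

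\begin{lemma}\label{twist}
Let $V$ be flat and unitary of complex rank $r$ with finite monodromy. If $e^{2\pi i\alpha_{p,j}}$ are the eigenvalues of its monodromy around $p$, then
$$\tfrac12\ind D^V=r\chi+\sum_{p,j}\Lambda_p(\alpha_{p,j}).$$
\end{lemma}

\begin{proof}
The function $\Lambda_p$ is $1$-periodic. After changing one $\alpha_{p,j}$ by an integer, we can trivialize $V$ so that the asymptotic paths of $D^V$ are sums of the paths $\Psi_p\otimes_\IR U_{\alpha_{p,j}}$. By (F1) it suffices to show that $\Psi_p\otimes_\IR U_\alpha$ has index $2\Lambda_p(\alpha)$ for rational $\alpha$. For elliptic $p$ it is conjugate to $U_{\rho_p+\alpha}\oplus U_{\rho_p-\alpha}$, which has this index. For hyperbolic $p$ it is nondegenerate for all real $\alpha$, so its index is constant and equals $4\rho_p=2\Lambda_p(\alpha)$.
\end{proof}

\subsection{Changing the almost complex structure}
Fix a conformal metric on $S$ which is cylindrical on the ends. Let $w=1+s$ on the ends and $w=1$ elsewhere. Let $\DD$ be the set of operators $D'=\CR+\mu\del+B'$ in which
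\begin{itemize}
\item $B'$ is smooth and converges exponentially to the $H_p$, with all derivatives;
\item $\mu$ is a smooth Beltrami coefficient which vanishes on the ends, with $|\mu|<1$.
\end{itemize}
We use the distance $\|\mu'-\mu''\|_\infty+\|w(B'-B'')\|_{L^4}$. The equation $D'\xi=0$ is a Cauchy-Riemann equation for the complex structure defined by $\mu$. We call $D'$ super-rigid if its pull-backs to all covers of this Riemann surface are injective. Let $\DD_0=\{\mu=0\}$. Nonzero $\mu$ are needed only for Corollary \ref{generic}.

The simple curve $v$ has finitely many non-injective points \cite{S}, \cite{W3}. The next lemma is standard; compare \cite{W2}.

\begin{lemma}\label{realize}
The normal operator defines a continuous map $\JJ_v\to\DD_0$. Let $b$ be a smooth compactly supported term of order zero which vanishes near the non-injective points. Then $D+\tau b$, $0\leq\tau\leq1$, is realized by a continuous path in $\JJ_v$ which starts at $J$ and stays in any given $C^0$-neighbourhood of $J$. The operators $D+b$ are dense in $\DD_0$.
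\end{lemma}

\begin{proof}
Continuity holds because the operator depends pointwise on the $1$-jet of $J'$. Density follows by cutting off in the weighted $L^4$-norm.

If $Y$ is symmetric for $\omega(\cdot,J\cdot)$ and anticommutes with $J$, then $Je^{\tau Y}$ is compatible with $\omega$. If moreover $Y=0$ along $v$, the normal operator changes by $\xi\mapsto\tau\pi_N(\nabla_\xi Y)dv$, where $\pi_N$ is the projection in $v^*TX=T\oplus N$. Let $b_\xi:T\to N$ be the antilinear map with $b_\xi\circ dv=b\xi$. Define $Y$ at $\exp(\xi)$ as the unitary parallel transport of $b_\xi+b_\xi^*$, cut off in a thin tube around the image of the support of $b$. A thin tube meets no other branch of $v$, and it makes $Y$ small in $C^0$.
\end{proof}

\begin{lemma}\label{inj}
If $V$ is a flat real line bundle with finite monodromy and $\ind D^V\leq0$, then the twisted operator is injective on an open dense subset of $\JJ_v$.
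\end{lemma}

\begin{proof}
Injectivity of a Fredholm operator is open. If $0\neq\xi\in\ker D^V$, then the adjoint has a kernel element $\zeta\neq0$. Choose $b$ supported near an injective point where both are nonzero, with $\langle b\xi,\zeta\rangle_{L^2}\neq0$. Then $b$ induces a nonzero map from the kernel to the cokernel, so $D^V+\tau b$ has a smaller kernel for small $\tau>0$. Apply Lemma \ref{realize} and repeat.
\end{proof}

\subsection{Super-rigidity from counting zeros}
The number of zeros of $0\neq\xi\in\ker D_\varphi$ is the sum of its winding numbers at the punctures. So (F3) gives
\begin{equation}\label{zeros}
0\leq\#\xi^{-1}(0)\leq c(\varphi):=\sum_q\lfloor k_q\rho_{\varphi(q)}\rfloor\leq d\delta.
\end{equation}
If all orbits are elliptic, then \eqref{index} reads
\begin{equation}\label{ell}
\ind D_\varphi=2-2g(\Sigma)+2c(\varphi).
\end{equation}

\begin{proposition}\label{auto}
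If $\delta<0$, or if $\delta=0$ and some puncture is elliptic, then $v$ is super-rigid for all $J'\in\JJ_v$. If $\delta=0$, all punctures are hyperbolic and $\ind v\leq0$, then the set of $J'$ for which $v$ is super-rigid is open and dense.
\end{proposition}

\begin{proof}
The last inequality in \eqref{zeros} is strict if some $\rho_p$ is irrational. This proves the first claim.

In the second case suppose that $\ker D_\varphi\neq0$. Passing to the Galois closure, we may assume that $\varphi$ is Galois. Equality holds throughout \eqref{zeros}. Thus each nonzero element of the kernel vanishes nowhere and has winding number $k_q\rho_{\varphi(q)}\in\IZ$ at $q$. By (F3), the eigenfunctions with this winding number and negative eigenvalue span a line. If the kernel had dimension at least two, some nonzero element would therefore have smaller winding number at $q$. Hence the kernel is a line.

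The deck group acts on this line by a character with values $\pm1$. The character is trivial on stabilizers of points of $\Sigma$, because the generator has no zeros. So it defines a flat real line bundle $V$ on $S$ with $\ker D^V\neq0$.

Thus super-rigidity is equivalent to injectivity of the finitely many $D^V$ with $V\in H^1(S;\IZ/2)$. Lemma \ref{twist}, applied to $V\otimes\IC$, gives $\ind D^V=\ind v\leq0$. Now use Lemma \ref{inj}.
\end{proof}

\subsection{Super-rigidity from hyperbolic surfaces}
Let $\omega_0=\langle i\cdot,\cdot\rangle$ be the area form of $\IC$. Let $\nabla$ be an $SL(2,\IR)$-connection on $S\times\IC$, and put $D_\nabla=\nabla_s+i\nabla_t$ in holomorphic coordinates. Expanding the square gives
\begin{equation}\label{energy}
|D_\nabla\xi|^2\,ds\wedge dt=\bigl(|\nabla\xi|^2+\omega_0(\xi,[\nabla_s,\nabla_t]\xi)\bigr)\,ds\wedge dt-d\,\omega_0(\xi,\nabla\xi).
\end{equation}
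Call $\nabla$ \emph{nonnegative} if $\omega_0(\xi,[\nabla_s,\nabla_t]\xi)\geq0$ for all $\xi$. This condition is gauge invariant. For $\nabla=d-iH(s,t)\,dt$ it means $\del_sH\leq0$.

\begin{lemma}\label{conn}
If $\delta>0$ and $m\leq0$, there is a nonnegative connection which equals $d-iH_p\,dt$ far out on each end, and which is flat with hyperbolic holonomy on some annulus $\Omega\subset S$.
\end{lemma}

\begin{proof}
We have $\chi\leq m-2\delta<0$. So the complement of the ends carries a hyperbolic metric with geodesic boundary, and the boundary lengths $\ell_p>0$ can be prescribed. At a hyperbolic puncture choose $\ell_p$ so that the eigenvalues of $\Psi_p(1)$ have absolute values $e^{\pm\ell_p/2}$.

Identifying unit tangent vectors with points at infinity gives the classical flat $PSL(2,\IR)$-connection on the unit tangent bundle. In a trivialization it is an $\mathfrak{sl}(2,\IR)$-valued one-form, hence a flat connection on $S\times\IC$. Its holonomy $g_p\in\tilde G$ around $p$ is hyperbolic with translation length $\ell_p$. The unit tangent vector of a boundary geodesic is parallel, and a full turn of this vector corresponds to a half turn in $\IC$. So the rotation number $r_p$ of $g_p$ is half the turning number of the geodesic, and $\sum r_p=\pm\chi/2$ by the Poincar\'e-Hopf theorem. Conjugating by a reflection if necessary, we get $\sum r_p=-\chi/2$.

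Gauge transformations $S\to PSO(2)$ change the $r_p$ by arbitrary elements of $\frac12\IZ$ with sum zero. The assumption $m\leq0$ says that $\sum\frac12\lceil2\rho_p\rceil\leq-\chi/2$. We can therefore arrange $r_p\geq\rho_p$ for all $p$.

There is now $a_p\geq0$ such that $U_{-a_p}g_p$ is conjugate to $\Psi_p$. For hyperbolic $p$ take $a_p=r_p-\rho_p$, for which $U_{-a_p}$ is central. For elliptic $p$ apply the intermediate value theorem to the rotation number of $U_{-a}g_p$.

Flat connections on a half-cylinder with conjugate holonomies in $\tilde G$ differ by a null-homotopic gauge transformation, and such a transformation extends over $S$. So we may assume that the connection on the end at $p$ is $d-iH(t)\,dt$ with $H=0$ on $[\frac12,1]$. Replace $H$ by $H(t)-2\pi a_p\beta(s)\kappa(t)$, where $\beta$ increases from $0$ to $1$ and $\kappa\geq0$ is supported in $(\frac12,1)$ with integral one. The new connection is nonnegative. For large $s$ it is flat with holonomy $U_{-a_p}g_p$, so a last gauge transformation turns it into $d-iH_p\,dt$. For $\Omega$ take a collar of a boundary geodesic.
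\end{proof}

The operator $D_\nabla$ need not come from $\JJ_v$, so we need an estimate which is uniform over all covers.

\begin{proposition}\label{hyp}
For $\nabla$ as in Lemma \ref{conn}, all operators in a neighbourhood of $D_\nabla$ in $\DD$ are super-rigid.
\end{proposition}

\begin{proof}
Let $D'\in\DD$ and $\xi\in\ker\varphi^*D'$. Using the pulled-back metric, define two functions on $S$, away from the critical values, by
$$f(x)^2=\sum_{\varphi(y)=x}|\xi(y)|^2,\qquad e(x)^2=\sum_{\varphi(y)=x}|\nabla\xi(y)|^2.$$
Constants $C$ will depend only on $\nabla$ and the metric. By the Cauchy-Schwarz inequality $|df|\leq e+Cf$, and $|\del_sf|\leq e$ far out on the ends. Since $f$ is bounded and $e,f\in L^2$, we have $f\in W^{1,2}(S)$.

On $\Omega$ the connection is $PSL(2,\IR)$-gauge equivalent to $d+\operatorname{diag}(\lambda,-\lambda)\,dt$ with $\lambda\neq0$. For a real function $x$ defined up to sign on a circle of any length, $\int(\dot x\pm\lambda x)^2\geq\lambda^2\int x^2$. Applying this on the preimages of the circles in $\Omega$ gives $\|f\|_{L^2(\Omega)}\leq C\|e\|_{L^2}$.

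The same bound follows on a fixed large connected compact subsurface. Otherwise normalization and Rellich's theorem would give a nonzero limit $f_\infty\geq0$ which vanishes on $\Omega$ and satisfies $|df_\infty|\leq Cf_\infty$. This is impossible, because $\log(f_\infty+\eps)$ would be Lipschitz uniformly in $\eps$.

Hardy's inequality on the ends now gives $\|f/w\|_{L^2}\leq C\|e\|_{L^2}$. We also have $|d(f/w)|\leq e+Cf/w$. The Sobolev inequality on $S$ therefore yields
\begin{equation}\label{sob}
\|f/w\|_{L^4}\leq C\|e\|_{L^2}.
\end{equation}
Write $D'=D_\nabla+\mu(\nabla_s-i\nabla_t)+b$. Integrate \eqref{energy} over $\Sigma$; the exact term contributes nothing since $\xi$ decays exponentially. With H\"older's inequality and \eqref{sob} we obtain
$$\|e\|_{L^2}\leq\|\varphi^*D_\nabla\xi\|_{L^2}\leq C\bigl(\|\mu\|_\infty+\|wb\|_{L^4}\bigr)\|e\|_{L^2}.$$
For $D'$ near $D_\nabla$ this forces $e=0$. Then $\xi=0$ by \eqref{sob}.
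\end{proof}

\subsection{Obstruction bundles over the compactification}
A point $\varphi\in\CM$ is a stable building in the sense of \cite{BEHWZ}. Its main level maps to $S$ and its other levels map to the cylinders $\IR\times S^1$ over the punctures. Levels may be disconnected, and may have nodes and constant components. Let $D_\varphi$ be the pull-back of $D$ on the main level and of $\del_s-A_p$ on the other levels. It acts on $W^{1,4}$-functions on the normalization whose values agree at each node.

\begin{proposition}\label{bundle}
Assume that $D_\psi$ is injective for every nonconstant component $\psi$ of the main level of every building in $\CM$. Then the cokernels of the $D_\varphi$ form a vector orbibundle of rank $2Z-\ind u$ over $\CM$.
\end{proposition}

\begin{proof}
On a nonconstant component of a cylindrical level, apply \eqref{energy} to the flat connection $d-iH_p\,dt$. An element of the kernel is parallel and decays, so it vanishes; this is the energy argument of \cite{F1}. On constant components an element of the kernel is constant, and it vanishes by the matching conditions. Thus every $D_\varphi$ is injective. In (F1) the contributions of paired breaking punctures cancel. Each node raises the Euler characteristic of the normalization by two and imposes two conditions. So all cokernels have dimension $2Z-\ind u$.

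Let $\OO_\varphi$ be the dual of the cokernel. Use cylindrical metrics near punctures and nodal points. Then $\OO_\varphi$ is the space of bounded $(1,0)$-forms $\sigma$ which solve the transposed equation and have opposite residues at the two points of each node. Locally $\sigma=f\,d(s+it)$ with $\CR f=B^\dagger f$, where $B^\dagger$ is the transpose of the term of order zero in $D_\varphi$.

We work in a local uniformizer of $\CM$, adding marked points to unstable domains. We give $\bigcup\OO_\varphi$ the topology of smooth convergence away from nodes and punctures.

\medskip\noindent\emph{Claim: if $\varphi_n\to\varphi$ and $\sigma_n\in\OO_{\varphi_n}$ has supremum one, for metrics which are cylindrical on all necks and ends, then a subsequence converges to a nonzero element of $\OO_\varphi$.}\medskip

Elliptic estimates give a bounded limit $\sigma$ which solves the equation. Consider a neck $[-T_n,T_n]\times S^1$ converging to a node. Up to translation, $\varphi_n$ maps it into a fixed disc. The Laurent expansion of $\varphi_n$ gives
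$$|B_n^\dagger|\leq C|d\varphi_n|\leq Ce^{-2\pi(T_n-|s|)}.$$
Hence the mean value $\int f_n(s,t)\,dt$ varies by at most $Ce^{-2\pi T}$ on $|s|\leq T_n-T$. If the node is already present in $\varphi_n$, the same holds on its two half-cylinders by the residue condition. It follows that $\sigma$ has opposite residues, so $\sigma\in\OO_\varphi$.

Suppose that $\sigma=0$. Points with $|\sigma_n|\geq\frac12$ then run off into a neck or an end. Recentring at these points gives a nonzero bounded solution on $\IR\times S^1$. At a puncture or a breaking orbit its equation is translation invariant with nondegenerate asymptotic operator, and expansion in eigenfunctions shows that no such solution exists. At a node it is holomorphic, hence constant. By the estimate on mean values this constant is a fixed multiple of the residue of $\sigma$, so it is zero. This contradiction proves the claim.

Now choose finitely many points away from the nodes and punctures of $\varphi$ such that evaluation $\ev:\OO_\varphi\to\IC^N$ is injective. By the claim, $\sup|\sigma|\leq C|\ev\sigma|$ on all nearby fibres. Also by the claim, if $\varphi_n\to\varphi'$ near $\varphi$, then every limit of the subspaces $\ev(\OO_{\varphi_n})$ lies in $\ev(\OO_{\varphi'})$. The two are equal for dimension reasons. So these subspaces define a continuous map to a Grassmannian. The claim shows further that $\ev$ is a homeomorphism onto the pull-back of the tautological bundle. This proves local triviality, and automorphisms of $\varphi$ act by pull-back.
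\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In case (i) the hypothesis of Proposition \ref{bundle} holds by definition. In case (ii) each component $\psi$ is rational, and $\ind D_\psi\leq0$ by \eqref{index}. So $c(\psi)<0$ by \eqref{ell}, and $D_\psi$ is injective by \eqref{zeros}.
\end{proof}

\section{Covers with a nontrivial kernel}

\subsection{Unbranched covers}
We first treat the case where the index alone forces a kernel.

\begin{proposition}\label{never}
If $\delta>0$ and $m>0$, there is an unbranched cover whose normal operator has a kernel for every $J'\in\JJ_v$.
\end{proposition}

\begin{proof}
It suffices to find $V$ as in Lemma \ref{twist} with $\ind D^V>0$. At a hyperbolic puncture $\Lambda_p$ is constant and equals $\lceil2\rho_p\rceil$. At an elliptic puncture write $\rho_p=n_p/2+\sigma_p$ with $n_p\in\IZ$ and $0<\sigma_p<\frac12$. Then $\Lambda_p\geq\lceil2\rho_p\rceil-1$ everywhere, and
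$$\Lambda_p(\alpha)=\lceil2\rho_p\rceil\quad\text{if}\quad|\alpha-n_p/2|<\sigma_p.$$
Rational numbers $\alpha_p$ are realized by a complex line bundle $V$ whenever $\sum\alpha_p\in\IZ$.

Suppose that some puncture is hyperbolic. Take $\alpha_p=n_p/2$ at the elliptic punctures, and correct the sum at a hyperbolic one. This gives $\ind D^V=2m$. If all punctures are elliptic and $m\geq2$, correct the sum at any one of them. This gives $\ind D^V\geq2m-2$.

It remains to treat elliptic punctures with $m=1$. Then $\sum n_p=2g(S)-1$ is odd. If $g(S)=0$, the condition $\delta>0$ means $\sum\sigma_p>\frac12$. Choose rational $x_p\in(0,\sigma_p)$ with sum $\frac12$, and put $\alpha_p=n_p/2+x_p$. Then $\ind D^V=2$.

If $g(S)\geq1$, send the generators of one handle to two anticommuting elements of the quaternion group in $SU(2)$. Send the other handle generators to $1$ and the loop around $p$ to $(-1)^{n_p}$. The surface relation holds because $\sum n_p$ is odd, and $\ind D^V=4$.
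\end{proof}

\begin{proposition}\label{some}
Assume that $\delta>0$, or that $\delta=0$ and all punctures are hyperbolic. Then for some $J'\in\JJ_v$ the normal operator of some unbranched cover has a kernel.
\end{proposition}

\begin{proof}
Let $e$ be an eigenfunction of $A_p$ on a finite cover of the circle, with eigenvalue $\lambda$. Far out on the corresponding cover of the end, $D\xi=0$ has a solution $e^{\lambda s}(e+O(e^{-\nu s}))$ with $\nu>0$. To see this, take $\nu$ smaller than the decay rate of $B-H_p$, with $\lambda-\nu$ outside the spectrum. Then $\del_s-A_p$ is invertible on the full cylinder in the spaces with weight $e^{-(\lambda-\nu)s}$. It stays invertible after adding $1_{s\geq s_0}(B-H_p)$ for large $s_0$. We can thus solve for the correction term, which is linear and equivariant in $e$.

Choose rational numbers $\alpha_p$ with sum zero as follows:
\begin{itemize}
\item if $\delta=0$, take $\alpha_p=\rho_p$;
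\item if $\delta>0$ and $\#P=1$, take $\alpha_p=0$;
\item otherwise take $\alpha_p<\rho_p$ with $\alpha_p\notin\frac12\IZ$.
\end{itemize}
Let $\vartheta$ be a closed one-form which equals $\alpha_p\,dt$ on the ends and whose periods lie in the group generated by the $\alpha_p$. The function $\zeta=\exp(2\pi i\int\vartheta)$ is single-valued on a finite unbranched cover.

In the first two cases $\zeta$ is defined up to sign. Conjugating $A_p$ by $e^{2\pi i\alpha_pt}$ gives an asymptotic operator with rotation number $\rho_p-\alpha_p\geq0$. By (F3) it has a negative eigenvalue with winding number zero. So far out on each end there is a decaying solution $\xi=\psi\zeta$, where $\psi$ is nowhere zero with winding number zero. Extend $\psi$ to a map $S\to\IC^*$ such that $\xi$ is also a solution near the non-injective points. Let $b$ be multiplication by $-D\xi/\xi$. Then $(D+b)\xi=0$, and Lemma \ref{realize} applies to $b$.

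In the third case choose $\lambda<0$ such that the path $\Psi$ generated by $H_p+\lambda$ has rotation number $\alpha_p$. This is possible by the intermediate value theorem. Choose $g\in SL(2,\IR)$ with $g^{-1}\Psi g=U_{\alpha_p}$ in $\tilde G$. The functions $\Psi(t)gx$, $x\in\IC$, are eigenfunctions with eigenvalue $\lambda$, and $\Psi(t)g\,e^{-2\pi i\alpha_pt}$ is a contractible loop. So far out on each end there is a null-homotopic map $\Phi$ to $GL^+(2,\IR)$ such that all $\Phi(\zeta x)$ are decaying solutions. Extend $\Phi$ over $S$ so that they are also solutions near the non-injective points. Define $b$ by
$$b\,\Phi(\zeta x)=-D(\Phi(\zeta x))\quad\text{for all }x\in\IC.$$
This does not depend on the branch of $\zeta$, and Lemma \ref{realize} applies again.
\end{proof}

\subsection{Persistent kernels from spectral curves}
The kernels just constructed may disappear under perturbation. To obtain persistent ones we let the branch points move.

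\begin{proposition}\label{stable}
If $\delta>0$, some operator in $\DD_0$ has a neighbourhood in $\DD$ which contains no super-rigid operator.
\end{proposition}

Choose rational $\rho_p'<\rho_p$ with positive sum, and consider the holomorphic line bundles $\LL_k=\OO_{\bar S}(\sum_p\lfloor k\rho_p'\rfloor p)$. We view their sections as functions on $S$, and use the frame $z^{-\lfloor k\rho_p'\rfloor}$ at $p$. Since $\deg\LL_k\to\infty$, there is $k_0\geq2$ with $H^1(\LL_k)=0$ for $k>k_0$. For $d>k_0$ put
$$\LL=\bigoplus_{k=2}^d\LL_k,\qquad O=H^1(\LL)=\bigoplus_{k=2}^{k_0}H^1(\LL_k).$$
Let $\pi:L^4(\bar S,\Lambda^{0,1}\otimes\LL)\to O$ be the projection to the cokernel of $\CR$.

The power sums $y_k=\sum\eta_j^k$, $2\leq k\leq d$, give a homeomorphism from the space of unordered $d$-tuples with $\sum\eta_j=0$ to $\IC^{d-1}$. So a continuous section $y$ of $\LL$ determines $d$ \emph{sheets} $\eta_j$ over $S$. For a compactly supported $(0,1)$-form $a$ on $S$ define
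$$M_k=\sum_j\eta_j^{k-1}\bar\eta_j,\qquad F_a(y)=(kM_k\,a)_{k=2}^d.$$
If the sheets solve $\CR\eta+\eps a\bar\eta=0$, then $\CR y+\eps F_a(y)=0$. Thus $\pi F_a$ is the first order obstruction to deforming a holomorphic multisection. We first arrange that it has a stable zero.

\begin{lemma}\label{zero}
There are $d>k_0$ with all $d\rho_p'\in\IZ$, a smooth form $a$, a ball $\IB=\{|x|\leq r\}\subset O$ with $r>0$, and a continuous map $h:\IB\to H^0(\LL)$ such that, for all $x\in\IB$ and $p\in P$,
$$h(x)(p)=(0,\dots,0,1),\qquad|\pi F_a(h(x))-x|\leq r/2.$$
\end{lemma}

\begin{proof}
By Serre duality $H^1(\LL_k)$ is dual to a space of holomorphic one-forms on $S$. Evaluation at a point of $S$, in a local coordinate, is thus an element of $H^1(\LL_k)$. The points of any open set give a complex spanning set. We can therefore choose finitely many distinct points $z_l$ and numbers $a_l\in\IC$ such that, for each $k\geq2$, the vectors $a_l\ev_{z_l,k}$ span $H^1(\LL_k)$ over $\IR$. By adding further points we arrange that $\sum_la_l\ev_{z_l,2}=0$.

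Choose $n>k_0$ with all $n\rho_p'\in\IZ$. Take it so large that, for $k\geq n$, holomorphic sections of $\LL_k$ can have arbitrary values at the $z_l$ and on $P$. Consider the real polynomials
$$\operatorname{Re}\Bigl(\sum_{k=1}^{n-1}b_k\eta^k+\sum_{k=2}^{k_0}c_k\eta^{k-1}\bar\eta\Bigr),\qquad b_k,c_k\in\IC,\quad c_2\in\IR.$$
Such a polynomial is constant only if all its coefficients vanish. They form a finite-dimensional space, so there is a finite subset of $\IC^*$ on which no nonzero one has identically vanishing differential. Enlarge this set to be invariant under the $n$-th roots of unity, and list it as $\eta^0\in\IC^d$. Then $n$ divides $d$, and the map
$$(y_1,\dots,y_{n-1},M_2,\dots,M_{k_0}):\IC^d\to\IC^{n-1}\times\IR\times\IC^{k_0-2}$$
is a submersion at $\eta^0$. By symmetry all its components except $M_2$ vanish there.

Hence $\mathcal C=\{y_1=\dots=y_{n-1}=0\}$ is a manifold near $\eta^0$. The map
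$$\prod_l\mathcal C\to O,\qquad(\eta^l)_l\mapsto\Bigl(k\sum_la_lM_k(\eta^l)\ev_{z_l,k}\Bigr)_k$$
vanishes and is a submersion at $(\eta^0,\dots,\eta^0)$. Let $x\mapsto(\eta^l(x))_l$ be a continuous section of this map over a small ball $\IB$. Put $h_k(x)=0$ for $k<n$. For $k\geq n$ define $h_k(x)$ by linear interpolation, with the values $y_k(\eta^l(x))$ at $z_l$ and the required values on $P$. Now let $a$ be a sum of bump forms converging to the point masses $a_l$ at $z_l$. Then $\pi F_a(h(x))\to x$ uniformly on $\IB$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Fix the data of Lemma \ref{zero}.

\medskip\noindent\emph{Step 1: the ends.}
If $y$ is $C^0$-close to $h(\IB)$, then near $p$ the numbers $z^{\rho_p'}\eta_j$ have power sums close to $(0,\dots,0,1)$. So they are close to the $d$ distinct roots of $\eta^d=1/d$. Shrink the ends so that this holds on them for all $y$ in a fixed bounded neighbourhood $\mathcal U$ of $h(\IB)$, and so that $a$ vanishes on them. Translate $s$ so that the ends are again $\{s\geq0\}$. On the $d$-fold cover $T_p=[0,\infty)\times\IR/d\IZ$ of each end, the sheets of $y\in\mathcal U$ are pairwise distinct continuous functions. They are permuted by the deck group and satisfy $|\eta_j|\leq Ce^{2\pi\rho_p's}$.

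Let $\beta$ be a smooth cut-off function with $\beta=0$ for $s\leq0$ and $\beta=1$ for $s\geq1$. Choose an irrational $\rho_p''\in(\rho_p',\rho_p)$. Consider $\CR+\beta(s)H_p$ on $\IR\times\IR/d\IZ$, with the weight $e^{-2\pi\rho_p''s}$ in the norms at the negative end. It has index $\cz(d\rho_p)-\cz(d\rho_p'')\geq0$, and its negative end is odd. By (F4) it has a right inverse $Q_p$, which we average to be equivariant.

For $\eps>0$ and $R\geq2$ define an operator in $\DD_0$ by
$$D_{\eps,R}\,\xi=\CR\xi+\eps a\bar\xi+\sum_p\beta(s-R)H_p\xi.$$
Extending by zero, applying the translate of $Q_p$ by $R$ and restricting gives a right inverse $Q:L^4(T_p)\to W^{1,4}(T_p)$ of $D_{\eps,R}$. For $D'=\CR+\mu\del+B'$ near $D_{\eps,R}$, the operator $Q'=Q(1+(D'-D_{\eps,R})Q)^{-1}$ is an equivariant right inverse of $D'$ on $T_p$. Put $\beta_R(s)=1-\beta(s-R+1)$ and
$$\zeta_j=Q'\bigl(1_{s\geq1}(\del_s\beta_R+\beta_RB')\eta_j\bigr).$$
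This depends linearly and equivariantly on $\eta_j$, and continuously on $y\in\mathcal U$. For $D'=D_{\eps,R}$ the argument of $Q'$ is $(\del_s\beta_R)\eta_j$. It is supported in $R-1\leq s\leq R$ and has size $O(e^{2\pi\rho_p'R})$. The weighted bound for $Q_p$ then gives
\begin{equation}\label{small}
|\zeta_j|\leq Ce^{-2\pi(\rho_p''-\rho_p')R}\quad\text{on }0\leq s\leq1,
\end{equation}
with $C$ independent of $R$ and $y$.

\medskip\noindent\emph{Step 2: a fixed point.}
Let $K=S\setminus\{s>1\}$. For $y\in\mathcal U$ of class $W^{1,4}$ define
$$F(y)_k=\mu\del y_k+k\,1_K\sum_j\eta_j^{k-1}\bigl(B'\eta_j-\zeta_j\CR\beta\bigr).$$
The sum is well defined on $S$ by equivariance. We solve $\CR y+F(y)=0$.

Fix a bounded operator $G:L^4\to W^{1,4}(\bar S,\LL)$ with $\CR Gf=f$ whenever $\pi f=0$. Put $C_0=\|G\|(1+\sup_{\mathcal U}\|F_a\|_{L^4})$. Let $Y$ be the closed ball of radius $C_0\eps$ in $W^{1,4}(\bar S,\LL)$. We make three choices, in this order.

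First, $F_a$ is uniformly continuous on $\mathcal U$. So we can choose $\eps<1$ with $\|\pi\|\eps\leq r/4$ such that $h(\IB)+Y\subset\mathcal U$ and
$$|\pi F_a(h(x)+y')-x|\leq3r/4\quad\text{for }(x,y')\in\IB\times Y.$$
Next we choose $R$ large, and finally a small neighbourhood of $D_{\eps,R}$. By \eqref{small} this can be done so that $\|F-\eps F_a\|_{L^4}\leq\eps^2$ on $h(\IB)+Y$, for every $D'$ in this neighbourhood. Then
$$(x,y')\mapsto\bigl(x-\eps^{-1}\pi F(h(x)+y'),\,-GF(h(x)+y')\bigr)$$
maps $\IB\times Y$ to itself. The set $Y$ is convex and compact in $C^0$, and on it $C^0$-convergence is the same as weak convergence in $W^{1,4}$. The map is continuous in this topology, since the only term containing a derivative is linear. Schauder's theorem gives a fixed point. For the corresponding $y=h(x)+y'$ we have $\pi F(y)=0$, and hence $\CR y+F(y)=0$.

\medskip\noindent\emph{Step 3: the cover.}
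Where the sheets are distinct they are locally of class $W^{1,4}$. There put
$$E_j=\CR\eta_j+\mu\del\eta_j+1_K(B'\eta_j-\zeta_j\CR\beta).$$
The equation for $y$ says that $\sum_j\eta_j^{k-1}E_j=0$ for $2\leq k\leq d$. The same holds for $k=1$ by linearity, since $\sum\eta_j=0$. The Vandermonde matrix is invertible, so all $E_j$ vanish.

The discriminant $\Delta=\prod_{i\neq j}(\eta_i-\eta_j)$ is a polynomial in $y$, so it is locally of class $W^{1,4}$. It has no zeros on the ends. Outside the ends, the equations $E_j=0$ give $|\CR\Delta+\mu\del\Delta|\leq C|\Delta|$ where $\Delta\neq0$. This also holds almost everywhere on $\{\Delta=0\}$, because $d\Delta$ vanishes almost everywhere on that set. By the similarity principle, $\Delta$ has only finitely many zeros.

Away from these zeros the sheets form a $d$-fold covering space. It extends to a branched cover $\varphi:\Sigma\to S$, possibly disconnected. Define $\xi$ on $\Sigma$ to be $\eta_j$ outside the ends and $\beta_R\eta_j-\beta\zeta_j$ on the ends.

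Over $K$ we have $D'\xi=E_j=0$, because $D'\zeta_j=0$ for $s<1$. For $s>1$ we have $\CR\eta_j=0$, so $D'\xi=0$ by the definition of $\zeta_j$. The function $\xi$ is bounded near the added points, so it extends over them as a solution. For $s\geq R$ it equals $-\zeta_j\in W^{1,4}$. It is not identically zero, since the sheets are distinct. Thus the pull-back of $D'$ to some component of $\Sigma$ has a kernel.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem \ref{A}]
Part (a) follows from Propositions \ref{auto} and \ref{some}.

If $\delta\leq0$, the super-rigid structures are open and dense by Proposition \ref{auto}. If $\delta>0$, the open set of Proposition \ref{stable} has a nonempty open preimage in $\JJ_v$ by Lemma \ref{realize}. This proves (b).

If $\delta>0\geq m$, the same lemma applies to the open set of Proposition \ref{hyp}, and it gives members arbitrarily $C^0$-close to $J$. If $\delta>0$ and $m>0$, use Proposition \ref{never}. This proves (c) and the last two assertions.
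\end{proof}

Allowing the curve to move does not make either behaviour generic.

\begin{corollary}\label{generic}
Let $v$ be rigid with $\delta>0\geq m$. Consider the compatible almost complex structures which equal $J$ outside a sufficiently large fixed compact set. There is a nonempty $C^\infty$-open set of them for which $v$ deforms to a super-rigid curve, and another for which it deforms to a regular rigid simple curve that is not super-rigid.
\end{corollary}

\begin{proof}
Choose $J'\in\JJ_v$ whose operator lies in the open set of Proposition \ref{hyp} or \ref{stable}, respectively. By Lemma \ref{inj} we may assume that $v$ is regular for $J'$. Apply the implicit function theorem with a small exponential weight and a Teichm\"uller slice supported outside the ends. For $J''\to J'$ it gives simple immersed $J''$-holomorphic curves converging to $v$. After reparametrization their normal operators converge in $\DD$.
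\end{proof}

\section{Application: covers of index zero}

\subsection{Adjusting the index}
We prove the first assertion of Theorem \ref{C}. Propositions \ref{never} and \ref{some} produce unbranched covers $u$ with a kernel, and they are used only when $\delta\geq0$. Kernels pull back, so it suffices to find a further cover of index zero.

If $m\leq0$, then $\ind u\leq0$ by \eqref{index}. If $\chi+2\delta<0$, then $\chi<0$, so the loops around the punctures have infinite order in the free group $\pi_1(S)$. By residual finiteness we can pass to a further unbranched cover in which all $k_q$ exceed a given $k$. By \eqref{index} its index is at most $d(\chi+2\delta+\#P/k)$, which is negative for large $k$.

So we may assume that $\ind u\leq0$. If $\ind u<0$, take a double cover which is branched at $2|\ind u|$ interior points and not at the punctures. By \eqref{index} it has index $2\ind u+2|\ind u|=0$.

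\subsection{A sphere with four elliptic ends}
Let $\mathcal S$ be the proper transform of a smooth conic in the blow-up of $\IC\mathbb P^2$ at one of its points. It is a symplectic sphere of self-intersection $3$. At four of its points choose disjoint Darboux charts in which $\mathcal S=\{z_2=0\}$. Remove small ellipsoids $E(a_j,b_j)$ with $a_j/b_j=1-\theta_j$, where the $\theta_j\in(0,1)$ are irrational, and attach negative cylindrical ends. Choose a compatible $J$ which is cylindrical on the ends and makes the punctured sphere $v$ holomorphic.

In the trivializations $\del_{z_2}$ the normal bundle has relative Chern number $3$, and the reversed rotation numbers are $\theta_j-1$. In a global trivialization we may therefore take $(\rho_j)=(\theta_1-1,\theta_2,\theta_3,\theta_4)$. In particular $\ind v=0$. Now assume that
$$\theta_1,\theta_2>\tfrac12,\qquad\theta_3,\theta_4<\tfrac13.$$
Let $\varphi_{12}$ be the rational double cover ramified over $p_1,p_2$, and $\varphi_{34}$ the one ramified over $p_3,p_4$. Then $c(\varphi_{12})=0$. By \eqref{ell} the operator $D_{\varphi_{12}}$ has index $2$, so its kernel has dimension at least two for every $J'\in\JJ_v$.

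The fibre product of $\varphi_{12}$ and $\varphi_{34}$ is unbranched of genus one with $c=0$. It has index zero and inherits this kernel. This is the first example in Theorem \ref{C}.

For the second, consider rational covers of degree four with multiplicities $(3,1)$ over $p_3$ and $(2,1,1)$ over each of the other punctures. They have $Z=1$ and $c=-2$. Thus $\ind u=0$, and $D_\varphi$ is injective with two-dimensional cokernel.

Choose the monodromy $(12)$ at $p_1$ and $p_2$, $(34)$ at $p_4$, $(34)(23)$ at $p_3$, and $(23)$ at the branch value. Let the branch value run into $p_3$. The limit is a building without nodes whose main level is the disjoint union of $\varphi_{12}$ and $\varphi_{34}$. Its normal operator still has index $-2$, but its kernel has dimension at least two. Its cokernel therefore has dimension at least four. This completes the proof of Theorem \ref{C}.

The two components of this main level have indices $2$ and $-2$. The argument in \cite{F2} bounds only their sum, which is why it does not apply to this boundary point.

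\end{document}
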